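\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
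\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bD}{\mathbf D}
\newcommand{\bq}{\mathbf q}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Hilbert schemes of points on rational surface singularities]
{Euler numbers and point counts of Hilbert schemes of points on
rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Euler numbers, and even the Hodge--Deligne polynomials, of
Hilbert schemes of points on an arbitrary rational surface singularity are
determined by its link. For a split rational singularity with residue field
$\FF_q$, in equal or mixed characteristic, the number of ideals with given
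colength and number of generators is a polynomial in $q$ which depends only on
the resolution graph. Both results come from a plumbing formula. It counts the
ideals with a given integral closure by a finite sum of products of factors
attached to the vertices and edges of resolution graphs.
\end{abstract}

\maketitle

\section*{Introduction}

We show that Euler numbers of Hilbert schemes of points on a rational surface
singularity are topological invariants of the singularity, and we give a formula
from which they can be computed. For a normal complex surface singularity
$(S,o)$, let $\Hilb^n(S,o)$ be the variety of ideals of colength $n$ in
$\cO_{S,o}$. Let $\Hilb^{n,\mu}(S,o)$ be the locally closed subset of ideals $I$
whose minimal number of generators $\mu(I)$ is $\mu$. Recall that $(S,o)$ is
\emph{rational} if $H^1(X,\cO_X)=0$ for a resolution $X$. The exceptional curve
is then a tree of projective lines \cite{Artin}. Its dual graph $\Gamma$,
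weighted by self-intersection numbers, is the \emph{resolution graph}.

For plane curve singularities, the Euler numbers of the varieties
$\Hilb^{n,\mu}$ are given by the HOMFLY polynomial of the link. This was
conjectured by Oblomkov and Shende \cite{OS} and proved by Maulik \cite{Maulik}.
It was one of the motivations for the work of Gyenge, N\'emethi and
Szendr\H{o}i \cite{GNS} on surfaces. For a simple singularity, they proposed
that the generating function of Euler numbers is a specialized affine
character, and they proved it in types $A$ and $D$. Type $A$ had been treated
in \cite{DS,Toda}. Nakajima \cite{Nakajima} proved the formula in all types,
using the identification of the Hilbert schemes with quiver varieties
\cite{CGGS,CY}. Outside the simple singularities, the only formula we know of
is that of Gyenge \cite{Gyenge} for the cyclic quotients of type $(p,1)$.

All these are quotient singularities, and each is determined by its graph. A
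general rational singularity is different. It need not be a quotient or carry
a torus action, its Hilbert schemes can be reducible (see \cite{Zheng}), and
it has moduli. For example, take a central curve of self-intersection $-b$
meeting $m$ disjoint $(-2)$-curves, with $b\ge m\ge4$. This graph is rational,
and the configuration of the $m$ intersection points is an analytic invariant.
So one must first ask whether the graph determines the Euler numbers at all.

To state the answer, we write $\HD(Y;x,y)$ for the Hodge--Deligne polynomial of
a complex variety $Y$. Its value at $x=y=1$ is the Euler number
$\chi_{\mathrm{top}}(Y)$. We call a resolution \emph{split} if its exceptional
curve is a tree of projective lines over the residue field, crossing normally
at rational points.

\begin{MainTheorem}\label{thm:1}
For every weighted tree $\Gamma$ and all $n,\mu\ge1$ there is a polynomial
$P_{\Gamma,n,\mu}\in\QQ[\bq]$ with the following properties.
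\begin{enumerate}
\item Let $R$ be a complete two-dimensional rational singularity with residue
field $\FF_q$, having a split resolution with graph $\Gamma$. Then $R$ has
exactly $P_{\Gamma,n,\mu}(q)$ ideals $I$ of colength $n$ with $\mu(I)=\mu$.
\item Let $(S,o)$ be a complex rational surface singularity with resolution
graph $\Gamma$. Then
\[
 \HD(\Hilb^{n,\mu}(S,o);x,y)=P_{\Gamma,n,\mu}(xy),\qquad
 \chi_{\mathrm{top}}(\Hilb^{n,\mu}(S,o))=P_{\Gamma,n,\mu}(1).
\]
\end{enumerate}
\end{MainTheorem}

The oriented link determines the graph of the minimal good resolution
\cite{Neumann}. Hence the invariants in (2) depend only on the link. In (1)
there is no restriction on $q$, and $R$ need not contain a field. For regular
$R$, the number of ideals of given colength goes back to Lustig \cite{Lustig};
see \cite{CL} for noncommutative analogues. Without rationality, both
polynomiality and topological invariance fail.

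The proof works on resolutions. An ideal $I$ becomes invertible on some
resolution $X$, say $I\cO_X=\cO(-D)$. Its integral closure is
$\bar I=H^0(X,\cO(-D))$. Integrally closed ideals are governed by the graph, by
the work of Artin \cite{Artin} and Lipman \cite{Lipman}; see also \cite{CDG}.
The difficulty is to count the ideals with a given integral closure. We put
\[
 H_{X,D}(z,u)=\sum_{I\cO_X=\cO(-D)}z^{\ell(\bar I/I)}\,(u;q)_{\mu(I)},
 \qquad (u;q)_\mu=\prod_{i=0}^{\mu-1}(1-q^iu),
\]
where $\ell$ denotes length. A choice of $a$ generators of $I$ gives a
surjection $\varphi\colon\cO_X^a\to\cO(-D)$, and
$\bar I/I=H^1(\ker\varphi)$. The size of this group jumps as $\varphi$ varies.
Its $j$th moment is essentially the number of complexes
\[
 \cO_D^j\xrightarrow{\ A\ }\cO_D^a\xrightarrow{\ \varphi\ }\cO_D(-D)
\]
on the nonreduced curve $D$. After further blow-ups, $A$ has a Smith normal
form at each point. The complexes with a fixed normal form make up a sheaf
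which is locally homogeneous under $\GL_a\times\GL_j$. This has two
consequences.
\begin{itemize}
\item By rationality, there is no obstruction to lifting sections from the
reduced exceptional curve to $D$. So the way in which the curve is thickened
does not affect the count.
\item Since the curve is a tree, the count on it is a product of counts on the
components. These are computed in the Hall algebra of $\PP^1$, and they do not
depend on the positions of the nodes.
\end{itemize}
We thus obtain the following result. The models $X$ and their numerical data
are defined in \S\ref{ss:models} and \S\ref{ss:universal}.

\begin{MainTheorem}\label{thm:2}
Let $R$ be as in Theorem~\ref{thm:1}(1), and let $D\ne0$ be an anti-nef cycle
on a model $X$. For all integers $a>j\ge0$ we have
\[
 H_{X,D}(q^{j-a},q^{-a})
 =\sum_{(X',\bD)}q^{-\chi(\bD)}\prod_{v}\Theta_v\prod_{vw}\Theta_{vw}.
\]
The sum is over the finite set of admissible types (\S\ref{ss:types}). The
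products are over the vertices and the edges of the graph of $X'$, and the
factors are given in \S\ref{ss:formula}.

These values determine $H_{X,D}$. The number of ideals with integral closure
$H^0(X,\cO(-D))$, of given colength and number of generators, is a polynomial
in $q$ which depends only on the numerical data of $(X,D)$.
\end{MainTheorem}

All steps are effective, so $P_{\Gamma,n,\mu}$ can be computed from $\Gamma$
in finitely many operations. The result is not a closed expression like the
affine character for a simple singularity, and we do not rederive that
expression.

Several ideas are borrowed from other settings. Fixing $I\cO_X$ is parallel to
fixing the extension of a lattice to the normalization of a curve, as in
\cite{HJ}. For plane branches, polynomiality and equisingular invariance of
such lattice counts are due to Kivinen and Tsai \cite{KT} and to Oblomkov
\cite{Oblomkov}, who use orbital integrals. Average sizes of kernels are
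studied systematically by Rossmann \cite{Rossmann}. Our lifting argument is
modeled on the convexity of homogeneous spaces \cite{FP}. The separation of
local and global factors for a fixed type resembles Mellit's count of
nilpotent endomorphisms \cite{Mellit}.

In \S\ref{sec:1} we set up notation and reduce Theorem~\ref{thm:1} to
Theorem~\ref{thm:2}. In \S\ref{sec:2} we prove Theorem~\ref{thm:2}, using a
formula for the number of complexes of one type. That formula is proved in
\S\ref{sec:3}. In \S\ref{sec:4} we give two counter-examples among non-rational
singularities.

\section{Ideals and resolutions}\label{sec:1}

\subsection{Models}\label{ss:models}

Let $R$ be a complete normal local domain of dimension two, with maximal ideal
$\fm$ and residue field $k=\FF_q$. We fix a split resolution $X_0\to\Spec R$
with graph $\Gamma$, and assume $H^1(X_0,\cO)=0$. If $R$ is regular, we may take
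the blow-up of $\fm$ as $X_0$.

A \emph{model} is a scheme $X$ obtained from $X_0$ by successive blow-ups of
closed points. It is regular, with $H^0(X,\cO)=R$ and $H^1(X,\cO)=0$. Its reduced
closed fiber $E=\sum_vE_v$ has simple normal crossings, and its dual graph is a
tree. We have $E_v\cong\PP^1_{k_v}$ for a finite extension $k_v$ of $k$. Put
$\epsilon_v=[k_v:k]$ and $q_v=|k_v|$. For an edge $vw$, let $k_{vw}$ be the
residue field of the node $E_v\cap E_w$, and put $q_{vw}=|k_{vw}|$. Choose a
vertex of $\Gamma$ as the root. Induction on the number of blow-ups shows that
\begin{equation}\label{eq:fields}
 k_v\subset k_{vw}=k_w\quad
 \text{if $w$ is the end of the edge $vw$ farther from the root.}
\end{equation}

A \emph{cycle} is a divisor supported on $E$. We use the same letter for a cycle
and for its pull-back to a higher model. For a coherent sheaf supported on $E$,
we put $\chi=\ell(H^0)-\ell(H^1)$, with lengths taken over $R$. Degrees and
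intersection numbers are also taken over $k$. Thus
$\deg\cE=\chi(\cE)-\epsilon_v\rk\cE$ for a vector bundle $\cE$ on $E_v$. For
$F\ge0$ we have the Riemann--Roch formula
\begin{equation}\label{eq:RR}
 \chi(\cO_F)=-\tfrac12F\cdot(F+\kappa),\qquad
 \text{where }\kappa\cdot E_v=-E_v^2-2\epsilon_v .
\end{equation}

A cycle $D$ is \emph{anti-nef} if $D\cdot E_v\le0$ for all $v$. The intersection
form is negative definite. Hence nonzero anti-nef cycles exist, and each of them
is $\ge E$. If $F\le F'$ are anti-nef, then
\begin{equation}\label{eq:square}
 -F^2\le-F\cdot F'\le-F'^2 .
\end{equation}

The fibers of $X\to\Spec R$ have dimension at most one, so $H^2$ vanishes for
all coherent sheaves. It follows that \emph{a globally generated coherent sheaf
on $X$ has $H^1=0$}. We use Lipman's theorem \cite[Thm.~12.1]{Lipman} that
$\cO(-D)$ is globally generated if and only if $D$ is anti-nef. We also need
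the following variant of Laufer's computation sequences \cite{Laufer}.

\begin{Lemma}\label{lem:chain}
For a cycle $Y\ge E$ there is a sequence $E=Y_0<Y_1<\dots<Y_N=Y$ with
$Y_{i+1}=Y_i+E_{v_i}$ and $H^1(\cO_{E_{v_i}}(-Y_i))=0$ for all $i$.
\end{Lemma}

\begin{proof}
Suppose $F=Y-E>0$. As $H^1(\cO_F)=0$, we have $\chi(\cO_F)\ge1$. The map
$R\to H^0(\cO_E)=k$ is surjective, so $H^1(\cO(-E))=0$. Hence
$H^1(\cO_F(-E))=0$, and $\chi(\cO_F)-F\cdot E\ge0$. Adding the two inequalities
and using \eqref{eq:RR}, we get $F\cdot(Y+\kappa)<0$. So some component $E_v$ of
$F$ satisfies $(Y+\kappa)\cdot E_v<0$, that is, $(Y-E_v)\cdot E_v<2\epsilon_v$.
Then $\cO_{E_v}(-Y+E_v)\cong\cO_{\PP^1}(m)$ with $m\ge-1$. We put
$Y_{N-1}=Y-E_v$ and continue by induction.
\end{proof}

\subsection{Universal numbers}\label{ss:universal}

The \emph{numerical data} of a model with some cycles on it are the dual graph,
the numbers $\epsilon_v$ and $E_v^2$, and the multiplicities of the cycles. They
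determine all intersection numbers by \eqref{eq:fields}. Let
\[
 \Lambda=\QQ[\bq,\ \bq^{-1},\ (\bq^i-1)^{-1}\ (i\ge1)].
\]
We call a number \emph{universal} if it is the value at $\bq=q$ of an element of
$\Lambda$ which depends only on the numerical data and on the integer parameters
in its definition. In particular the element is independent of $R$ and of $q$.

\begin{Lemma}\label{lem:poly}
If a universal number is always an integer, it is given by a polynomial.
\end{Lemma}

\begin{proof}
Replace $R$ by its unramified extension of degree $m$, with $m$ prime to all
$\epsilon_v$. This keeps the numerical data and replaces $q$ by $q^m$. An element
of $\QQ(\bq)$ with integer values at infinitely many integers is a polynomial.
\end{proof}

Let $\pi\colon X'\to X$ be a composite of blow-ups. For each center $p$, let
$\epsilon_p$ be its degree over $k$, and let $E_p^*$ be the total transform of its
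exceptional curve. A cycle $F$ on $X'$ has an orthogonal decomposition
\[
 F=\pi^*\pi_*F+\sum_pm_pE_p^*,\qquad (E_p^*)^2=-\epsilon_p .
\]
We say that $(X',F)$ is \emph{minimal over $X$} if $m_p>0$ for all $p$. In this
case
\begin{equation}\label{eq:bound}
 \sum_p\epsilon_p\le-F^2 .
\end{equation}

Let $\cJ\subset\cO_X$ be an ideal sheaf with $\cO_X/\cJ$ supported on $E$. It is
classical that $\cJ$ has finitely many base points, that is, infinitely near
points at which it is not principal. It becomes invertible on $X'$ exactly when
all of them are blown up. If $\cJ\cO_{X'}=\cO(-F)$, then $m_p$ is the order at
$p$ of the ideal obtained from $\cJ$ by removing its divisorial factor. So
$m_p>0$ if and only if $p$ is a base point. Therefore
\begin{equation}\label{eq:minimal}
 \text{there is a unique $(X',F)$, minimal over $X$, with
 $\cJ\cO_{X'}=\cO(-F)$.}
\end{equation}

The \emph{pattern} of a sequence of blow-ups records, at each step, either the
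edge whose node is blown up, or the vertex $v$ and the degree over $k_v$ of the
smooth point of $E$ which is blown up. Together with the numerical data of $X$,
the pattern determines the numerical data of $X'$ and the cycles $E_p^*$. It also
determines the partial order `infinitely near' on the centers.

\begin{Lemma}\label{lem:sum}
Fix $X$ and an integer $B$. For each $X'\to X$ with $\sum\epsilon_p\le B$, let
$\Phi(X')$ be a number which is universal once the pattern of a sequence of
blow-ups producing $X'$ is fixed. Then $\sum_{X'}\Phi(X')$ is universal.
\end{Lemma}

\begin{proof}
Only finitely many patterns occur. The number of sequences with a given pattern
is a product with one factor for each step. The factor is $1$ for a node. For a
smooth point of degree $m$ on $E_v$, it is the number of closed points of degree
$m$ on $\PP^1_{k_v}$ minus the number of nodes of that degree on $E_v$. This is a
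polynomial in $q$. A given $X'$ arises from as many sequences as there are
linear extensions of the partial order on its centers. This number is
determined by the pattern. We divide by it and sum over the patterns.
\end{proof}

\subsection{Stratification}\label{ss:strat}

Let $D\ne0$ be an anti-nef cycle on a model $X$, and put $\bar I=H^0(\cO(-D))$.
The ideals $I$ with $I\cO_X=\cO(-D)$ are those with integral closure $\bar I$.
Put $c(I)=\ell(\bar I/I)$. Since $H^1(\cO(-D))=0$, we have
\[
 \ell(R/I)=\chi(\cO_D)+c(I).
\]
Let $N_{X,D}(c,\mu)$ be the number of these ideals with $c(I)=c$ and
$\mu(I)=\mu$. It is universal by Theorem~\ref{thm:2}, which we assume for the
rest of this section.

Applying \eqref{eq:minimal} to $I\cO_{X_0}$, we obtain
\begin{equation}\label{eq:strat}
 \#\{I\mid\ell(R/I)=n,\ \mu(I)=\mu\}
 =\sum_{(X,D)}N_{X,D}\bigl(n-\chi(\cO_D),\mu\bigr),
\end{equation}
where $(X,D)$ is minimal over $X_0$ and $D\neq0$ is anti-nef. Fix a nonzero
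anti-nef cycle $Z$ on $X_0$, depending only on $\Gamma$. An ideal of colength $n$
contains $\fm^n$, and hence contains $H^0(\cO(-Z))^n$. So we may restrict the sum
to $D\le nZ$. Then $\sum\epsilon_p\le-n^2Z^2$ by \eqref{eq:square} and
\eqref{eq:bound}. Lemma~\ref{lem:sum} shows that \eqref{eq:strat} is universal,
and Lemma~\ref{lem:poly} shows that it is given by a polynomial
$P_{\Gamma,n,\mu}$. This proves Theorem~\ref{thm:1}(1).

\subsection{Euler numbers}

We use Katz's theorem \cite[Thm.~6.1.2]{Katz}. Let $Y$ be a separated scheme of
finite type over a finitely generated subring $B\subset\CC$. Suppose that a
polynomial $P$ satisfies $|Y(\FF_q)|=P(q)$ for every homomorphism from $B$ to a
finite field $\FF_q$. Then $\HD(Y_\CC;x,y)=P(xy)$.

Let $(S,o)$ be a complex rational surface singularity. Isolated singularities
are algebraic \cite{ArtinApprox}, so we may take $S$ to be an affine surface.
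Choose $B$ over which $S$, the point $o$, the resolution, the isomorphisms
$E_v\cong\PP^1$ and the nodes are defined. After localizing $B$, each fiber of
$S$ is normal, and the corresponding fiber of the resolution is a split
resolution at $o$ with graph $\Gamma$. We may also assume that the first direct
image of the structure sheaf of the resolution vanishes. It is the top direct
image, so it then vanishes for every fiber. Thus, for every $B\to\FF_q$, the
completed local ring of the fiber at $o$ satisfies the hypothesis of
Theorem~\ref{thm:1}(1).

For an ideal $I$ of colength $n$ we have $\fm I\supset\fm^{n+1}$. Localizing $B$
again, we may assume that $\cO_S/\fm_o^{n+1}$ is free over $B$. Then
$\Hilb^{n,\mu}$ is defined over $B$, as a locally closed subscheme of a
Grassmannian of this module. Katz's theorem now gives Theorem~\ref{thm:1}(2). In
particular $P_{\Gamma,n,\mu}$ has integer coefficients in this case.

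Put $P_{\Gamma,n}=\sum_\mu P_{\Gamma,n,\mu}$ and
$Z_\Gamma(\bq,z)=1+\sum_{n\ge1}P_{\Gamma,n}(\bq)z^n$.

\begin{Corollary}
Let $S$ be a quasi-projective complex surface whose singular points are
rational, with graphs $\Gamma_1,\dots,\Gamma_r$. Let $S^\circ$ be its smooth
locus. Then
\begin{align*}
 \sum_n\HD(\Hilb^n(S))z^n
 &=\Bigl(\sum_n\HD(\Hilb^n(S^\circ))z^n\Bigr)\prod_{i=1}^rZ_{\Gamma_i}(xy,z),\\
 \sum_n\chi_{\mathrm{top}}(\Hilb^n(S))z^n
 &=\prod_{m\ge1}(1-z^m)^{-\chi_{\mathrm{top}}(S^\circ)}
   \prod_{i=1}^rZ_{\Gamma_i}(1,z).
\end{align*}
For a rational singularity $(S,o)$, the dimension of $\Hilb^n(S,o)$ and the
number of its components of that dimension are determined by the link.
\end{Corollary}

\begin{proof}
Decompose a subscheme according to its support, and use G\"ottsche's formula
\cite{Goettsche} for $S^\circ$. The last two invariants are the degree and the
leading coefficient of $P_{\Gamma,n}$.
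\end{proof}

\section{Ideals with a given integral closure}\label{sec:2}

We fix a model $X$, an anti-nef cycle $D\ne0$, and integers $a>j\ge0$. Put
\[
 L=\cO(-D),\qquad \bar I=H^0(L),\qquad W=\cO_X^a,\qquad V=\cO_X^j .
\]
A subscript $D$ denotes restriction to the subscheme $D$. Put $\nu=\chi(L_D)$.

\subsection{Moments}

\begin{Lemma}\label{lem:K}
Let $\varphi\colon W\to L$ be a surjection with kernel $K$, and let $I$ be the
ideal generated by its components.
\begin{enumerate}
\item $K^\vee$ and $K(-D)$ are globally generated.
\item $\bar I/I\cong H^1(K_D)$.
\item $H^0(L^2)=I\bar I\subset\fm I$. In particular $c(I)+\mu(I)\le\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The bundle $K^\vee$ is a quotient of $W^\vee$. By the Koszul complex,
$K\otimes L$ is a quotient of $\bigwedge^2W$. This proves (1). Hence
$H^1(K(-D))=0$ and $H^1(K)=H^1(K_D)$. The cohomology sequence of
$0\to K\to W\to L\to0$ gives (2). The same sequence tensored with $L$ gives
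$H^0(L^2)=I\bar I$. Finally
$c(I)+\mu(I)=\ell(\bar I/\fm I)\le\ell(H^0(L)/H^0(L^2))=\nu$.
\end{proof}

Let $\cC$ be the finite set of pairs $(\varphi,A)$, where
$\varphi\colon W_D\to L_D$ is surjective and $A\colon V_D\to W_D$ satisfies
$\varphi A=0$. We call them \emph{complexes}, and write $K_D=\ker\varphi$. Note
that $\chi(K_D)=a\chi(\cO_D)-\nu$ does not depend on $\varphi$. Put
$\Delta=a\nu+j\chi(K_D)$.

\begin{Proposition}\label{prop:moment}
$H_{X,D}(q^{j-a},q^{-a})=q^{-\Delta}\,|\cC|$.
\end{Proposition}

\begin{proof}
We have $\Hom(W_D,L_D)=(\bar I/H^0(L^2))^a$. An element $\varphi$ is surjective if
and only if its lifts $W\to L$ are. By Lemma~\ref{lem:K}(3), all these lifts
then generate the same ideal $I$. The elements $\varphi$ giving a prescribed $I$
are the $a$-tuples in $I/H^0(L^2)$ which span $I/\fm I$. There are
$q^{a(\nu-c(I))}(q^{-a};q)_{\mu(I)}$ of them. For each one, the number of maps
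$A$ is $|H^0(K_D)|^j=q^{j(\chi(K_D)+c(I))}$, by Lemma~\ref{lem:K}(2).
\end{proof}

\subsection{Types}\label{ss:types}

Let $\pi\colon X'\to X$ be a composite of blow-ups. As $R\pi_*\cO_{X'}=\cO_X$,
pull-back identifies the complexes on $X$ with the complexes on $X'$, and
$\Delta$ is unchanged.

A \emph{type} on $X'$ is a chain of cycles
\[
 \bD=(0\le D_1\le\dots\le D_j\le D).
\]
We put $D_s=D$ for $j<s<a$. A complex \emph{has type $\bD$} if, near each point
of the closed fiber of $X'$, there are bases $b_1,\dots,b_a$ of $W_D$ and
$b'_1,\dots,b'_j$ of $V_D$, and equations $d_t$ of $D_t$, such that
\begin{equation}\label{eq:normal}
 \varphi(b_s)=0\quad(s<a),\qquad A(b'_t)=d_tb_t\quad(t\le j).
\end{equation}
Let $\cC(X',\bD)\subset\cC$ be the set of these complexes. Put
$F=\sum_{s=1}^j(D_1+\dots+D_s)$. We call $(X',\bD)$ \emph{admissible} if $F$ is
anti-nef and $(X',F)$ is minimal over $X$. Since $F\le\binom{j+1}2D$, an
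admissible type satisfies
\begin{equation}\label{eq:finite}
 \sum_p\epsilon_p\le-\tbinom{j+1}2^2D^2
\end{equation}
by \eqref{eq:square} and \eqref{eq:bound}. So there are finitely many of them.

\begin{Proposition}\label{prop:types}
$\cC$ is the disjoint union of the sets $\cC(X',\bD)$ over all admissible types.
\end{Proposition}

\begin{proof}
Take $(\varphi,A)\in\cC$. Locally, lift $A\colon V_D\to K_D$ to an
$(a-1)\times j$ matrix $\tilde A$ over $\cO_X$, and let $d$ be an equation of $D$.
For $1\le s\le j$, let $\cJ_s$ be the ideal of $s\times s$ minors of
$(\tilde A\mid d\cdot1_{a-1})$. These are Fitting ideals of the cokernel of $A$.
They are therefore globally defined and compatible with pull-back. Put
$\cJ=\prod_s\cJ_s$.

We claim that $\cJ$ is globally generated. Lift $\varphi$ to a surjection
$W\to L$ with kernel $K$. Since $H^1(K(-D))=0$, the map $A$ lifts to $V\to K$.
Then $\cJ_s$ is the image of
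$\bigwedge^s(V\oplus K(-D))\otimes\bigwedge^sK^\vee\to\cO_X$, and the claim
follows from Lemma~\ref{lem:K}(1).

If the complex has type $\bD$ on $X'$, then
$\cJ_s\cO_{X'}=\cO(-D_1-\dots-D_s)$. So $\bD$ is unique,
$\cJ\cO_{X'}=\cO(-F)$, and $F$ is anti-nef.

Conversely, suppose that $\cJ\cO_{X'}$ is invertible. Then so is each
$\cJ_s\cO_{X'}$. In a local ring of $X'$, the principal ideal $\cJ_1$ is generated
either by $d$ or by an entry $d_1$ of $\tilde A$. In the first case $A=0$. In the
second case, row and column operations bring $\tilde A$ to the form
$(d_1)\oplus\tilde A'$, where $d_1$ divides $d$ and all entries of $\tilde A'$.
Then $\cJ_s(\tilde A)=d_1\cJ_{s-1}(\tilde A')$, so we can continue with
$\tilde A'$. We arrive at \eqref{eq:normal}, with
$d_1\mid\dots\mid d_j\mid d$ and $\cJ_s=(d_1\cdots d_s)$. Thus the complex has a
type on $X'$. The assertion now follows from \eqref{eq:minimal}.
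\end{proof}

\subsection{The plumbing formula}\label{ss:formula}

Fix a type $\bD$ on $X'$. Vertices and edges now refer to the graph of $X'$. Let
$\alpha^v$ and $\alpha_s^v$ be the multiplicities of $E_v$ in $D$ and $D_s$. Put
\[
 \chi(\bD)=\sum_{s=1}^{a-1}\sum_{t=1}^j\chi(\cO_{D_{\min(s,t)}})
 =\sum_{t=1}^j(a+j-2t)\,\chi(\cO_{D_t}).
\]

A \emph{vertex datum} $\sigma_v$ at $v$ consists of the following objects on the
projective line $E_v$.
\begin{itemize}
\item A surjection $\varphi_v\colon\cO_{E_v}^a\to L|_{E_v}$.
\item An increasing filtration $K_{\le l}$ of $\ker\varphi_v$ by subbundles, whose
graded piece $K_l$ has rank $\#\{s<a\mid\alpha_s^v=l\}$.
\item A decreasing filtration $V_{\ge l}$ of $\cO^j_{E_v}$ by subbundles, whose
graded piece $V_l$ has rank $\#\{t\le j\mid\alpha_t^v=l\}$.
\item For each $l<\alpha^v$, a map $A_l\colon V_l\to K_l(-lE_v)$ which is an
isomorphism away from the nodes. At the node $E_v\cap E_w$, its elementary
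divisors have exponents $\alpha^w_s$, where $s$ runs over the indices with
$\alpha_s^v=l$.
\end{itemize}
We write $\chi(\cA,\cB)=\chi(\cA^\vee\otimes\cB)$, and define
\begin{align*}
 \tau(\sigma_v)={}&a\chi(L|_{E_v})
   +\sum_{l<l'}\bigl(\chi(K_l,K_{l'})+\chi(V_{l'},V_l)\bigr)
   +\sum_{l<\alpha^v}\chi(V_l,K_l(-lE_v))\\
  &-\sum_{w\ne v}(E_v\cdot E_w)
    \sum_{s,t\,:\,\alpha^v_s=\alpha^v_t<\alpha^v}\min(\alpha^w_s,\alpha^w_t),\\
 \rho(\sigma_v)={}&\sum_{l,l'}\min(l,l')\,\deg(V_{l'}^\vee\otimes K_l).
\end{align*}
These depend only on the numerical data and on the degrees of the $K_l$ and
$V_l$. The \emph{vertex factor} is the sum over all vertex data
\begin{equation}\label{eq:vertex}
 \Theta_v=\sum_{\sigma_v}q^{-\tau(\sigma_v)-\rho(\sigma_v)} .
\end{equation}
We will see in \S\ref{ss:P1} that this sum is finite, and how to evaluate it.

For an edge $vw$, put $\gamma(m)=\prod_{i=1}^m(1-q_{vw}^{-i})$. Let $J$ be a
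nonempty subset of $\{v,w\}$. Let $m_J$ be the number of indices $s\le j$ such
that $\alpha_s^{v'}=\alpha^{v'}$ for all $v'\in J$. Divide the other indices
$s\le j$ into classes $C$ according to the value of $(\alpha_s^v,\alpha_s^w)$, and
put
\[
 g_J=\gamma(m_J)\,\gamma(m_J+a-1-j)\prod_C\gamma(|C|).
\]
The \emph{edge factor} is
\begin{equation}\label{eq:edge}
 \Theta_{vw}=\frac{g_{\{v\}}\,g_{\{w\}}}{g_{\{v,w\}}\,\gamma(a)\gamma(j)} .
\end{equation}

\begin{Proposition}\label{prop:plumbing}
For every type $\bD$ on $X'$,
\[
 q^{-\Delta}\,|\cC(X',\bD)|=q^{-\chi(\bD)}\prod_v\Theta_v\prod_{vw}\Theta_{vw}.
\]
\end{Proposition}

This is proved in \S\ref{sec:3}. Together with Propositions~\ref{prop:moment}
and~\ref{prop:types}, it gives the formula in Theorem~\ref{thm:2}.

\subsection{Examples}

Put $u=q^{-a}$.

\begin{Example}
For $j=0$ there is a single admissible type. The factor $\Theta_v$ is the
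proportion of surjections among all maps $\cO^a_{E_v}\to L|_{E_v}$. It equals
$1-q_v^{-a}$ if $D\cdot E_v=0$, and $(1-q_v^{-a})(1-q_v^{1-a})$ otherwise. Also
$\Theta_{vw}=(1-q_{vw}^{-a})^{-1}$. Using \eqref{eq:fields}, we find
\[
 H_{X,D}(u,u)=(1-u)\prod_{D\cdot E_v<0}\bigl(1-(qu)^{\epsilon_v}\bigr).
\]
\end{Example}

\begin{Example}
Let $R$ be regular, let $X$ be the blow-up of $\fm$, and let $D=2E$. The ideals
in question are $\fm^2$ and the $q^2$ ideals given by base point free pencils of
binary quadrics. So $H_{X,D}=(u;q)_3+q^2z(u;q)_2$.

Let us compare this with the formula for $j=1$ and $a\ge3$. The maps
$\cO^a\to\cO(2)$ on $\PP^1$ which are surjective with kernel
$\cO(-1)^2\oplus\cO^{a-3}$ have proportion $p_1=(u;q)_3$. Those with kernel
$\cO(-2)\oplus\cO^{a-2}$ have proportion $p_2=q^2u(u;q)_2$. Put
$M=p_1(q^{a-3}-1)+p_2(q^{a-2}-1)$. The types $D_1=0$, $E$, $2E$ on $X$ contribute
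\[
 q^{3-a}M,\qquad
 q^{7-3a}\bigl((p_1+p_2)(q^{2a-4}-1)-(q+1)M\bigr),\qquad
 q^{7-3a}(p_1+p_2).
\]
The other nonzero terms come from blowing up one of the $q+1$ rational points of
$E$. Here $D_1=E_v+2E_w$, where $E_w$ is the new curve. We have
$\chi(\bD)=2(a-1)$, $\Theta_v=q^{5-a}M$, $\Theta_w=1-u$ and
$\Theta_{vw}=(1-u)^{-1}$. So each such term is $q^{7-3a}M$. The total is
$p_1+qp_2$, which is indeed $H_{X,D}(q^{1-a},q^{-a})$.
\end{Example}

\subsection{The projective line}\label{ss:P1}

The next lemma belongs to the theory of the Hall algebra of $\PP^1$
\cite{Kapranov,BK,DR}. We include a proof, which is effective and holds over
every finite field.

\begin{Lemma}\label{lem:Hall}
On $\PP^1$ over $\FF_Q$, each of the following numbers is the value at $Q$ of an
element of $\Lambda$.
\begin{enumerate}
\item The number of filtrations of a vector bundle whose graded pieces are
isomorphic to given vector bundles.
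\item The number of injections $\cB\to\cE$ of vector bundles with cokernel
isomorphic to a given torsion sheaf $\cT$.
\end{enumerate}
The element depends only on the splitting types of the bundles and, in
\textup{(2)}, on the degrees of the points supporting $\cT$ and the partitions
describing $\cT$ there.
\end{Lemma}

\begin{proof}
Consider functions on isomorphism classes of vector bundles, with the associative
product $(f*f')(\cE)=\sum_{\cB}f(\cE/\cB)f'(\cB)$. The sum is over subbundles. Let
$\theta_m$ be the characteristic function of $\cO(m)$. If $m_1\le\dots\le m_r$,
then $\theta_{m_1}*\dots*\theta_{m_r}$ is the characteristic function of
$\bigoplus\cO(m_i)$ times a product of $Q$-factorials. These factorials come from
units of $\Lambda$. For $m>m'$, a count of coprime pairs of binary forms shows
that $\theta_m*\theta_{m'}$ is supported on the bundles $\cO(i)\oplus\cO(i')$
with $m'\le i\le i'$ and $i+i'=m+m'$. Its value is $Q^{m-m'+1}$ if $i=m'$, and
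$(Q^2-1)Q^{m-m'-1}$ otherwise. Repeated use of this relation writes any word in
the $\theta_m$ as a combination of nondecreasing words. The process stops,
because $\sum_iim_i$ increases while the $m_i$ stay in a fixed range. This
proves (1).

For (2), put $(\mathsf T_\cT f)(\cE)=\sum f(\cE')$, where the sum is over
subsheaves with $\cE/\cE'\cong\cT$. The number in (2) is a matrix coefficient of
$\mathsf T_\cT$ times $|\operatorname{Aut}\cB|$. The latter is a polynomial in
$Q$. The operator $\mathsf T_\cT$ is a product over the points $p$ of the support,
and the operators at $p$ represent the Hall algebra of the discrete valuation
ring at $p$. By \cite[II.2, II.4]{Macdonald}, each of them is a polynomial in the
operators $\mathsf T_r=\mathsf T_{k(p)^r}$, with coefficients given by fixed
polynomials in $Q^{\deg p}$.

It remains to treat $\mathsf T_r$. We have
$\mathsf T_1\theta_m=\theta_{m+\deg p}$, and $\mathsf T_r\theta_m=0$ for $r>1$. If
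$f$ is supported in rank $r_0$, then
\[
 \mathsf T_r(f*f')=\sum_{r_1+r_2=r}Q^{r_2(r_0-r_1)\deg p}\,
 (\mathsf T_{r_1}f)*(\mathsf T_{r_2}f').
\]
Indeed, subbundles of $\cE'$ correspond to subbundles $\cB$ of $\cE$. The power of
$Q$ counts the subspaces of the fiber $\cE(p)$ with given intersection with
$\cB(p)$ and given image in $(\cE/\cB)(p)$. These formulas and the first part of
the proof give all matrix coefficients of $\mathsf T_r$.
\end{proof}

\begin{Lemma}\label{lem:vertex}
The sum \eqref{eq:vertex} is finite, and $\Theta_v$ is universal.
\end{Lemma}

\begin{proof}
For $l<\alpha^v$, the existence of $A_l$ shows that $\deg V_l-\deg K_l$ is
determined by the numerical data. Hence so is $\deg V_{\ge l+1}+\deg K_{\le l}$.
Both terms are $\le0$, as they are degrees of subbundles of trivial bundles. So
both are bounded. For $l\ge\alpha^v$ the two degrees are fixed.

Thus each $K_{\le l}$ and $V_{\ge l}$ has bounded degree and summands of degree
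$\le0$. Its summands therefore have bounded degrees. The quotients $K_l$ and
$V_l$ have bounded degrees, and their summands have degrees bounded below. So
their splitting types lie in a finite set which depends only on the numerical
data.

Fix these splitting types. Then $\tau$ and $\rho$ are fixed. The number of vertex
data is $q_v-1$ times two numbers as in Lemma~\ref{lem:Hall}(1), for $\cO^a$ and
$\cO^j$, times one number as in Lemma~\ref{lem:Hall}(2) for each $l<\alpha^v$.
\end{proof}

\subsection{Interpolation}

We can now finish the proof of Theorem~\ref{thm:2}. The factors $q^{-\chi(\bD)}$
and $\Theta_{vw}$ are universal by their definitions, and $\Theta_v$ is universal
by Lemma~\ref{lem:vertex}. Admissibility is a numerical condition once a pattern
is fixed. By \eqref{eq:finite} and Lemma~\ref{lem:sum}, the value
$H_{X,D}(q^{j-a},q^{-a})$ is universal.

By Lemma~\ref{lem:K}(3), the polynomial
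\[
 H_{X,D}(z,u)=\sum_{c,\mu}N_{X,D}(c,\mu)\,z^c(u;q)_\mu
\]
has degree at most $\nu$ in each variable. For each $a$ with $\nu<a\le2\nu+1$,
interpolation at $z=q^{j-a}$ $(0\le j\le\nu)$ gives $H_{X,D}(z,q^{-a})$.
Interpolation in $u$ then gives $H_{X,D}(z,u)$. Finally we expand in the basis
$(u;q)_\mu$, whose leading coefficients are powers of $q$ up to sign. All
denominators which occur are units of $\Lambda$. Hence $N_{X,D}(c,\mu)$ is
universal, and it is a polynomial in $q$ by Lemma~\ref{lem:poly}.

\section{Complexes of a given type}\label{sec:3}

We prove Proposition~\ref{prop:plumbing}. Only one model is involved, so we
write $X$ for $X'$. All sheaves below are Zariski sheaves on the space $E$.

\subsection{Stabilizers}

Put $G=\GL_a\times\GL_j$ and
$\fg=\operatorname{Mat}_a\times\operatorname{Mat}_j$. Let $\cF$ be the sheaf of
complexes of type $\bD$ on open subsets of $D$, so that $\cC(X,\bD)=H^0(\cF)$.
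The sheaf of groups $\cG=G(\cO_D)$ acts on $\cF$ by change of bases. The action
is transitive on stalks by \eqref{eq:normal}. For a local section
$\sigma=(\varphi,A)$, define coherent sheaves
\[
 \fh_\sigma=\{(\xi,\eta)\in\fg(\cO_D)\mid\varphi\xi=0,\ \xi A=A\eta\},\qquad
 T_\sigma=\fg(\cO_D)/\fh_\sigma .
\]
The stabilizer of $\sigma$ consists of the invertible elements of $1+\fh_\sigma$.

For $E\le Y\le D$, let $\cG(Y)$ be the kernel of $\cG\to G(\cO_Y)$, and let
$\cF_Y$ be the quotient sheaf $\cG(Y)\backslash\cF$. Thus $\cF_D=\cF$.

Let $\cF_v$ be the sheaf of vertex data on open subsets of $E_v$. By Smith normal
form, $G(\cO_{E_v})$ acts transitively on its stalks. For a local section
$\sigma_v$, let $\fh_{\sigma_v}\subset\fg(\cO_{E_v})$ consist of the pairs
$(\xi,\eta)$ with $\varphi_v\xi=0$ which preserve the two filtrations and commute
with every $A_l$ on the graded pieces. Again the stabilizer consists of the
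invertible elements of $1+\fh_{\sigma_v}$. Put
$T_{\sigma_v}=\fg(\cO_{E_v})/\fh_{\sigma_v}$.

At a node $E_v\cap E_w$, a bar denotes the image in $\fg(k_{vw})$ or $G(k_{vw})$.
For a subspace $\mathfrak a\subset\fg(k_{vw})$, let $\omega(\mathfrak a)$ be the
proportion of invertible elements in $1+\mathfrak a$. For example
$\omega(\fg(k_{vw}))=\gamma(a)\gamma(j)$.

\begin{Lemma}\label{lem:local}
There are equivariant maps $\cF\to\cF_E\to\cF_v$, written $\sigma\mapsto\sigma_v$.
At points of $E_v$ other than the nodes, $\cF_E\to\cF_v$ and
$T_\sigma|_E\to T_{\sigma_v}$ are isomorphisms. At the node $E_v\cap E_w$ we have
\[
 \omega(\bar\fh_\sigma)=g_{\{v,w\}},\qquad
 \omega(\bar\fh_{\sigma_v})=g_{\{v\}} .
\]
\end{Lemma}

\begin{proof}
We work at a point $p\in E_v$. Let $x$ be an equation of $E_v$. Let $y$ be an
equation of $E_w$ if $p=E_v\cap E_w$, and put $y=1$ if $p$ is not a node. Take the
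equations $d=x^\alpha y^\beta$ of $D$ and $d_s=x^{\alpha_s}y^{\beta_s}$ of $D_s$,
and choose bases as in \eqref{eq:normal}. Define $\sigma_v$ by
$\varphi_v=\varphi|_{E_v}$ and
\[
 K_{\le l}=\langle b_s\mid s<a,\ \alpha_s\le l\rangle,\qquad
 V_{\ge l}=\langle b'_t\mid\alpha_t\ge l\rangle,\qquad
 A_l(b'_t)=d_tb_t\quad(\alpha_t=l).
\]

In these bases, $(\xi,\eta)\in\fh_\sigma$ means that the last row of $\xi$ is zero
and
\begin{equation}\label{eq:stab}
 \xi_{st}d_t\equiv d_s\eta_{st}\pmod d\qquad(s<a,\ t\le j),
\end{equation}
where $\eta_{st}=0$ for $s>j$. Different congruences involve different entries.
Divide \eqref{eq:stab} by $d_{\min(s,t)}$ and reduce modulo $x$. The resulting
conditions on the pair $(\xi_{st},\eta_{st})$ over $\cO_{E_v,p}$ are exactly
\[
 \xi_{st}=0\ \ (\alpha_s>\alpha_t),\qquad
 \eta_{st}=0\ \ (\alpha_s<\alpha_t),\qquad
 \xi_{st}y^{\beta_t}=y^{\beta_s}\eta_{st}\ \ (\alpha_s=\alpha_t<\alpha).
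\]
In the remaining case $\alpha_s=\alpha_t=\alpha$ there is no condition unless $p$
is a node. The displayed conditions, with the vanishing of the last row, define
$\fh_{\sigma_v}$. So $\fh_\sigma$ maps into $\fh_{\sigma_v}$, and onto it if $p$
is not a node. The same holds for the stabilizers, because invertibility can be
checked over the residue field.

Rescaling the basis vectors and the $d_t$ compatibly does not change $\sigma_v$.
Up to such a rescaling, two choices of bases differ by an element of the
stabilizer of $\sigma$. Hence $\sigma_v$ is well defined, and the first two
assertions follow.

Now let $p$ be a node. Divide \eqref{eq:stab} as before and reduce modulo $(x,y)$.
We find that $\bar\xi$ is block upper triangular and $\bar\eta$ is block lower
triangular, with blocks given by the values of $(\alpha_s,\beta_s)$. The diagonal
blocks of $\bar\xi$ and $\bar\eta$ agree if $(\alpha_s,\beta_s)\ne(\alpha,\beta)$,
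and the diagonal blocks are subject to no other condition. This gives
$g_{\{v,w\}}$. For $\bar\fh_{\sigma_v}$ the only difference is that all indices
with $\alpha_s=\alpha$ form a single block, on which $\bar\xi$ and $\bar\eta$ are
independent. This gives $g_{\{v\}}$.
\end{proof}

\subsection{Tangent sheaves}

\begin{Lemma}\label{lem:chi}
For $\sigma_v\in H^0(\cF_v)$ we have $\chi(T_{\sigma_v})=\tau(\sigma_v)$. For
$\sigma\in H^0(\cF)$ we have
\[
 \chi(T_\sigma)=\Delta-\chi(\bD)-\sum_v\rho(\sigma_v).
\]
\end{Lemma}

\begin{proof}
Let $\mathfrak b\subset\fg(\cO_{E_v})$ consist of the pairs with $\varphi_v\xi=0$
which preserve the filtrations. The quotient $\fg(\cO_{E_v})/\mathfrak b$ is an
iterated extension of $L|_{E_v}^{\oplus a}$ and of the bundles
$\sHom(K_l,K_{l'})$ and $\sHom(V_{l'},V_l)$ with $l<l'$. The quotient
$\mathfrak b/\fh_{\sigma_v}$ is the direct sum over $l<\alpha^v$ of the subsheaves
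\[
 \{\xi A_l-A_l\eta\}\subset\sHom(V_l,K_l(-lE_v)).
\]
Such a subsheaf is the whole sheaf away from the nodes. At a node it consists of
the matrices with $(s,t)$ entry divisible by $y^{\min(\beta_s,\beta_t)}$. Adding
up, we get $\tau(\sigma_v)$.

In the same way, $(\xi,\eta)\mapsto\varphi\xi$ gives a surjection
$T_\sigma\to\sHom(W_D,L_D)$. Its kernel is the subsheaf
$\{\xi A-A\eta\mid\varphi\xi=0\}$ of $\sHom(V_D,K_D)$. Let $\cQ$ be the quotient of
$\sHom(V_D,K_D)$ by this subsheaf, so that $\chi(T_\sigma)=\Delta-\chi(\cQ)$. By
\eqref{eq:normal}, $\cQ$ is locally isomorphic to
\[
 \cQ'=\bigoplus_{s<a,\ t\le j}\cO_{D_{\min(s,t)}},\qquad \chi(\cQ')=\chi(\bD).
\]

To compare the two sheaves, go from $0$ to $D$ by adding one component at a time.
Consider a step from $Y$ to $Y+E_v$, and let $l$ be the multiplicity of $E_v$ in
$Y$. The graded piece $\cO(-Y)\cQ/\cO(-Y-E_v)\cQ$ is a quotient of
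$\sHom(V_D,K_D)|_{E_v}(-Y)$. If $h$ is an equation of $Y$, its $(s,t)$ summand is
locally $\cO/(x,(d_{\min(s,t)}:h))$. This is free of rank one over $\cO_{E_v}$ if
$\alpha_s,\alpha_t>l$, and has finite length otherwise. Hence the graded piece
modulo torsion is
\[
 \sHom(V_{\ge l+1},\ \ker\varphi_v/K_{\le l})(-Y).
\]
The graded piece of $\cQ'$ has torsion of the same length. Modulo torsion it is a
sum of copies of $\cO_{E_v}(-Y)$, of the same rank. So the two Euler
characteristics differ by $\sum_{l',l''>l}\deg(V_{l'}^\vee\otimes K_{l''})$. Each
pair $(v,l)$ with $0\le l<\alpha^v$ occurs in exactly one step. Summing over them
gives $\chi(\cQ)=\chi(\bD)+\sum_v\rho(\sigma_v)$.
\end{proof}

\subsection{Lifting from the reduced curve}

\begin{Lemma}\label{lem:lift}
The map $H^0(\cF)\to H^0(\cF_E)$ is surjective. The fiber containing $\sigma$ has
$q^{\chi(T_\sigma)-\chi(T_\sigma|_E)}$ elements.
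\end{Lemma}

\begin{proof}
Take a sequence from $E$ to $D$ as in Lemma~\ref{lem:chain}, and consider one step
$Y'=Y+E_v$. Write $\fg(-Y)=\cO(-Y)\fg(\cO_D)$, so that $\cG(Y)=1+\fg(-Y)$. As
$Y\ge E$, we have isomorphisms of sheaves of abelian groups
\[
 \cG(Y)/\cG(Y')\cong\fg(-Y)/\fg(-Y')\cong\cO_{E_v}(-Y)^{\oplus(a^2+j^2)} ,
\]
and conjugation by $\cG(E)$ is trivial on this sheaf.

Fix a global section of $\cF_Y$. The sheaf of its lifts to $\cF_{Y'}$ has nonempty
stalks, and $\cG(Y)/\cG(Y')$ acts transitively on them. If $\sigma$ is a local
lift to $\cF$, the stabilizer is the image of $\fh_\sigma\cap\fg(-Y)$. This image
is a coherent subsheaf, and it is unchanged when $\sigma$ is moved by $\cG(E)$. So
it is globally defined, and it depends only on the underlying section of $\cF_E$.
The lifts therefore form a torsor under the quotient
\[
 \cN=\fg(-Y)\big/\bigl(\fg(-Y')+\fh_\sigma\cap\fg(-Y)\bigr)
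    =\cO(-Y)T_\sigma\big/\cO(-Y')T_\sigma .
\]
We have $H^1(\cN)=0$, because $H^1(\cO_{E_v}(-Y))=0$ and $E_v$ is a curve. So the
torsor is trivial and has $q^{\chi(\cN)}$ global sections.

It follows that each section of $\cF_E$ has exactly $q^{\sum\chi(\cN)}$ lifts to
$\cF$, where the sum is over the steps. If $\sigma$ is one of them, the sum is
$\chi(\cO(-E)T_\sigma)=\chi(T_\sigma)-\chi(T_\sigma|_E)$.
\end{proof}

\subsection{Gluing}

By Lemma~\ref{lem:local}, the map $\cF_E\to\prod_v\cF_v$ is an isomorphism away
from the nodes. So a section of $\cF_E$ is a tuple of vertex data $(\sigma_v)$,
together with a preimage of $(\sigma_v,\sigma_w)$ in the stalk of $\cF_E$ at each
node $E_v\cap E_w$. Let $n_{vw}(\sigma_v,\sigma_w)$ be the number of these
preimages.

For a germ $\sigma$ of $\cF$ at this node, consider the map of stalks
\begin{equation}\label{eq:node}
 T_\sigma|_E\longrightarrow T_{\sigma_v}\oplus T_{\sigma_w}.
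\end{equation}
Its kernel and cokernel have finite length, by Lemma~\ref{lem:local}. Put
$\delta_{vw}=\ell(\ker)-\ell(\operatorname{coker})$. This does not depend on
$\sigma$, by transitivity. For $\sigma\in H^0(\cF)$, Lemma~\ref{lem:chi} gives
\begin{equation}\label{eq:TE}
 \chi(T_\sigma|_E)=\sum_v\tau(\sigma_v)+\sum_{vw}\delta_{vw}.
\end{equation}

Let $w$ be the end of $vw$ farther from the root. By \eqref{eq:fields}, the finite
group $\bar G=G(k_{vw})=G(k_w)$ acts on $H^0(\cF_w)$ by constant matrices. This
action preserves $\tau$ and $\rho$.

\begin{Lemma}\label{lem:glue}
For all vertex data $\sigma_v$ and $\sigma_w$,
\[
 \frac1{|\bar G|}\sum_{g\in\bar G}n_{vw}(\sigma_v,g\sigma_w)
 =q^{\delta_{vw}}\Theta_{vw}.
\]
\end{Lemma}

\begin{proof}
Let $G_E$, $G_v$, $G_w$ be the groups of points of $G$ over the local rings of
$E$, $E_v$, $E_w$ at the node. Define $\fg_E$, $\fg_v$, $\fg_w$ in the same way,
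and put $\bar\fg=\fg(k_{vw})$. Then $G_E=G_v\times_{\bar G}G_w$ and
$\fg_E=\fg_v\times_{\bar\fg}\fg_w$.

Fix a germ $\sigma^0$ of $\cF$. Let $\fh_E\subset\fg_E$ be the image of
$\fh_{\sigma^0}$, and put $\fh_v=\fh_{\sigma^0_v}$ and $\fh_w=\fh_{\sigma^0_w}$.
Put $\fp=\fh_v\times_{\bar\fg}\fh_w$, which contains $\fh_E$. Let $H_E$, $H_v$,
$H_w$, $P$ be the groups of invertible elements in $1+\fh_E$, $1+\fh_v$,
$1+\fh_w$, $1+\fp$. The kernel of \eqref{eq:node} is $\fp/\fh_E$, and its cokernel
is $\bar\fg/(\bar\fh_v+\bar\fh_w)$. As $\bar\fp=\bar\fh_v\cap\bar\fh_w$, we get
\begin{equation}\label{eq:delta}
 q^{\delta_{vw}}=[\fp:\fh_E]\,
 \frac{|\bar\fh_v|\,|\bar\fh_w|}{|\bar\fp|\,|\bar\fg|}.
\end{equation}

The map of stalks $\cF_E\to\cF_v\times\cF_w$ is
$G_E/H_E\to G_v/H_v\times G_w/H_w$. Its fiber over $(g_vH_v,g_wH_w)$ has $[P:H_E]$
elements if $\bar g_v^{-1}\bar g_w\in\bar H_v\bar H_w$, and is empty otherwise. So
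the required average is
\begin{equation}\label{eq:average}
 [P:H_E]\,\frac{|\bar H_v|\,|\bar H_w|}{|\bar H_v\cap\bar H_w|\,|\bar G|}.
\end{equation}

Let $\mathfrak n$ be the maximal ideal at the node. By the Artin--Rees lemma,
$\fp\cap\mathfrak n^N\fg_E\subset\fh_E$ for large $N$. So we can compute $[P:H_E]$
modulo $\mathfrak n^N$, and we find
\[
 [P:H_E]=[\fp:\fh_E]\,\omega(\bar\fp)/\omega(\bar\fh_E).
\]
Also $|\bar H_v|=|\bar\fh_v|\,\omega(\bar\fh_v)$. The same relation holds for
$\bar H_w$, $\bar H_v\cap\bar H_w$ and $\bar G$, with the spaces $\bar\fh_w$,
$\bar\fp$ and $\bar\fg$. Hence \eqref{eq:average} is \eqref{eq:delta} times
\[
 \frac{\omega(\bar\fh_v)\,\omega(\bar\fh_w)}{\omega(\bar\fh_E)\,\omega(\bar\fg)} .
\]
This is $\Theta_{vw}$ by Lemma~\ref{lem:local}.
\end{proof}

We now combine the lemmas. By Lemmas~\ref{lem:chi} and~\ref{lem:lift} and by
\eqref{eq:TE},
\[
 q^{-\Delta}|H^0(\cF)|
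 =q^{-\chi(\bD)}\sum_{(\sigma_v)}\ \prod_vq^{-\tau(\sigma_v)-\rho(\sigma_v)}
  \prod_{vw}q^{-\delta_{vw}}\,n_{vw}(\sigma_v,\sigma_w).
\]
Let $w$ be a leaf other than the root, and let $v$ be its neighbor. The datum
$\sigma_w$ occurs only in $n_{vw}$ and in the $\bar G$-invariant weight
$q^{-\tau(\sigma_w)-\rho(\sigma_w)}$. By Lemma~\ref{lem:glue}, summation over
$\sigma_w$ replaces the factors of $w$ and $vw$ by $\Theta_w\Theta_{vw}$, whatever
$\sigma_v$ is. We remove $w$ and repeat until only the root is left. The last sum
is the vertex factor of the root. This proves Proposition~\ref{prop:plumbing}, and
with it Theorems~\ref{thm:2} and~\ref{thm:1}.

\section{Non-rational singularities}\label{sec:4}

Rationality was used in Lemma~\ref{lem:K} and, through Lemma~\ref{lem:chain}, in
the lifting of sections. The following two examples show that it cannot simply
be dropped from Theorem~\ref{thm:1}.

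\subsection{Counter-example to polynomiality}

Let $R=k[[x_1,x_2,x_3]]/(f)$, where the cubic form $f$ defines a smooth curve
$C\subset\PP^2$. An ideal of colength $4$ in $k[[x_1,x_2,x_3]]$ contains all cubic
forms unless it is curvilinear. There are $q^4$ curvilinear ideals of colength
$4$ with a given tangent direction. Such an ideal contains $f$ exactly when this
direction lies on $C$. So the number of ideals of colength $4$ in $R$ is
$q^4|C(\FF_q)|$ plus a polynomial in $q$, which counts the ideals that are not
curvilinear. Over $\CC$, the Hodge--Deligne polynomial is $(xy)^4(1-x)(1-y)$ plus
a polynomial in $xy$. Thus polynomiality already fails for a simple elliptic
singularity.

\subsection{Counter-example to topological invariance}

Let $C$ be a smooth complex curve of genus $3$, and let $(S,o)$ be the vertex of
the cone $\Spec\bigoplus_{m\ge0}H^0(C,\omega_C^m)$. Its link is the circle bundle
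of degree $-4$ over a surface of genus $3$, for every $C$. The variety
$\Hilb^2(S,o)$ is the projectivized Zariski tangent space, so its Euler number is
the embedding dimension. This is $3$ if $C$ is a plane quartic. It is at least $4$
if $C$ is hyperelliptic, since the canonical ring is then not generated in degree
one.

\end{document}
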